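\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Fixed Points of Compositions of Connected Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if two real functions have connected graphs and one of them is
Borel, then their composition has a connected graph. Hence a finite
composition of self-maps of $[0,1]$ with connected graphs has a fixed point
whenever at most one factor is not Borel. This was known when all the graphs
are $G_\delta$. We deduce Sharkovskii's theorem for all Borel functions with
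connected graph. The proof uses Borel determinacy. In the constructible
universe the fixed point theorem fails for two functions with coanalytic
graphs.
\end{abstract}

\section*{Introduction}

A real function on an interval is called \emph{connected} if its graph is
connected. Derivatives, and more generally Darboux Baire-1 functions, are
connected \cite{KS} and have $G_\delta$ graphs. Elekes, Keleti and Prokaj
\cite{EKP}, and independently Cs\"ornyei, O'Neil and Preiss \cite{CNP},
proved that the composition of two Darboux Baire-1 self-maps of $[0,1]$ has a
fixed point. Szuca \cite{Sz2,Sz3} extended this to any finite number of
connected functions with $G_\delta$ graphs.

We replace the $G_\delta$ condition by Borel measurability, and for one of
the factors we drop it altogether. We also obtain a stronger conclusion.

\begin{theorem}\label{main}
Let $I$ and $J$ be intervals, and let $g:I\to J$ and $f:J\to\R$ be connected
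functions. If at least one of them is Borel, then $f\circ g$ is connected.
\end{theorem}

A connected self-map of $[0,1]$ meets the diagonal, and compositions of Borel
functions are Borel. So induction gives the following.

\begin{corollary}\label{fixed}
Let $f_1,\dots,f_n:[0,1]\to[0,1]$ be connected functions, all but at most one
of which are Borel. Then $f_n\circ\dots\circ f_1$ is connected and has a
fixed point.
\end{corollary}

For instance, either of the two derivatives in the theorem of \cite{EKP} may
be replaced by an arbitrary connected function, measurable or not. It also
follows that every finite composition of derivatives has a connected graph,
which was left open in \cite{BC} and \cite{CS}. Such a graph need not be
$G_\delta$: it can be dense in the square \cite{BC}.

Szuca \cite{Sz1} proved Sharkovskii's theorem for connected functions with
$G_\delta$ graphs, whereas Kellum \cite{Ke} had shown that it fails for some
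almost continuous, hence connected, functions. Theorem~\ref{main} implies
that no counterexample is Borel.

\begin{theorem}\label{shark}
Let $I$ be an interval and let $f:I\to I$ be a connected Borel function. If
$f$ has a point of least period $m$, and $n$ comes after $m$ in the
Sharkovskii order $3,5,7,\dots,2\cdot3,2\cdot5,\dots,4,2,1$, then $f$ has a
point of least period $n$.
\end{theorem}

It is not new that compositions of arbitrary connected functions can behave
badly; see \cite{Ke,Na}. Our last theorem shows how little room there is
beyond the Borel functions. Recall that a function on $[0,1]$ with analytic
graph is Borel, so coanalytic graphs are the next case.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] There are connected functions $f,g:[0,1]\to[0,1]$, both vanishing
outside a meagre null set, such that $f\circ g$ has no fixed point.
\item[(ii)] If $V=L$, then there are connected functions
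$f,g:[0,1]\to[0,1]$ with coanalytic graphs such that $f\circ g$ has no fixed
point.
\item[(iii)] If all analytic games are determined, then $f\circ g$ is
connected whenever $f,g:[0,1]\to[0,1]$ are connected and the graph of $g$ is
coanalytic.
\end{itemize}
\end{theorem}

The proof of (i) also shows that Corollary~\ref{fixed} for two Borel
functions implies Borel Turing determinacy (Remark~\ref{reverse}). So the use
of games below is not an accident of the method.

\section*{Preliminaries}

Intervals are nondegenerate unless they arise as projections or
intersections, and rectangles have sides parallel to the axes. A
\emph{continuum} is a nonempty compact connected set. A \emph{colouring} of a
space is a \emph{continuous} map from it to $\{0,1\}$. A subset of the plane
is \emph{simple} if it is a finite union of points and compact horizontal
segments. A simple set has only finitely many colourings.

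We use three standard topological facts (see \cite{Ku}).
\begin{itemize}
\item[(T1)] A disconnected subset of the plane is covered by two disjoint
open sets, both of which meet it.
\item[(T2)] If $F_0,F_1$ are closed subsets of a compact metric space and no
component of the space meets both, then some colouring equals $0$ on $F_0$
and $1$ on $F_1$.
\item[(T3)] If a closed subset of a closed square separates the square, then
so does one of its components. (This is a form of unicoherence.)
\end{itemize}

The restriction of a connected function $h$ to a subinterval is connected.
Indeed, a colouring of the graph over $[a,b]$ extends to the whole graph by
keeping it constant to the left of $a$ and to the right of $b$, and every
interval is an increasing union of compact ones. In particular, $h(x)$ and
$h(x)-x$ have the intermediate value property. Moreover, if $y$ is an
interior point of the domain, then $(y,h(y))$ is a limit of points of the
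graph both from the left and from the right.

We also use Martin's theorem \cite{Ma}: in an infinite two-player game of
perfect information, with countably many possible moves at each turn and a
Borel winning condition, one of the players has a winning strategy.

\section{Skeleton of the proof of Theorem~\ref{main}}\label{skeleton}

After changing the variable in $J$ by a homeomorphism, we may assume that $J$
is $[0,1]$, $[0,\infty)$ or $\R$. Extend $f$ to $\R$ by keeping it constant
beyond the endpoints of $J$. These operations preserve the hypotheses and do
not change $f\circ g$. So from now on $J=\R$.

Suppose that $f\circ g$ is not connected. By (T1) its graph is covered by
disjoint open sets $G_0,G_1\subset\R^2$, both of which meet it. Let $A$ be
the graph of $g$, and put
\[
\Phi(x,y)=(x,f(y)),\qquad W=\Phi^{-1}(G_0\cup G_1).
\]
Then $\Phi(A)$ is the graph of $f\circ g$, so $A\subset W$. The idea is to
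replace the connected set $A$ by a \emph{compact} connected subset of $W$.
The next theorem, proved in Section~\ref{game}, makes this possible.

\begin{theorem}\label{continuum}
Let $A\subset E\subset W\subset\R^2$, where $A$ is connected and $E$ is
Borel. Suppose that every point of $A$ lies in open rectangles $U$ of
arbitrarily small diameter for which $A\cap\partial U$ is contained in a
simple subset of $W$. Then any two points of $A$ belong to a continuum
contained in $W$.
\end{theorem}

Let us check the hypotheses. If $g$ is Borel take $E=A$, and if $f$ is Borel
take $E=W$. Let $(x_0,y_0)\in A$. For every small $\delta>0$ we have
\[
[x_0-\delta,x_0+\delta]\times[f(y_0)-\delta,f(y_0)+\delta]\subset G_0\cup G_1 .
\]
Since $f$ is connected, there are $y^-\in(y_0-\delta,y_0)$ and
$y^+\in(y_0,y_0+\delta)$ with $|f(y^\pm)-f(y_0)|<\delta$. The closed
horizontal sides of $U=(x_0-\delta,x_0+\delta)\times(y^-,y^+)$ then lie in
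$W$. Each vertical side contains at most one point of the graph $A$, and such
a point belongs to $W$. So $U$ is as required.

Compactness is useful because of the following theorem, proved in
Section~\ref{chains}. It needs no measurability assumption.

\begin{theorem}\label{image}
If $f:\R\to\R$ is connected and $L\subset\R^2$ is a continuum, then the set
$\Phi(L)=\{(x,f(y)):(x,y)\in L\}$ is connected.
\end{theorem}

Now choose $p,q\in A$ with $\Phi(p)\in G_0$ and $\Phi(q)\in G_1$. By
Theorem~\ref{continuum} they belong to a continuum $L\subset W$. By
Theorem~\ref{image}, $\Phi(L)$ is a connected subset of $G_0\cup G_1$ that
meets both $G_0$ and $G_1$. This is impossible, so Theorem~\ref{main} follows
from these two theorems.

\section{Proof of Theorem~\ref{continuum}}\label{game}

Fix distinct points $p,q\in A$. By the Lindel\"of property there are open
rectangles $U_1,U_2,\dots$ and simple sets $S_1,S_2,\dots$ such that
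\[
A\cap\partial U_n\subset S_n\subset W
\]
and every point of $A$ lies in rectangles $U_n$ of arbitrarily small
diameter. Put
\[
T_0=\{p,q\},\qquad T_n=\{p,q\}\cup S_1\cup\dots\cup S_n .
\]
To each finite $0$--$1$ word $s$ we assign a closed set $C_s$, called a
\emph{cell}. Let $C_\emptyset=\R^2$, and if $s$ has length $n-1$, let
\[
C_{s0}=C_s\cap\cl U_n,\qquad C_{s1}=C_s\setminus U_n .
\]
Then
\begin{equation}\label{split}
C_{s0}\cup C_{s1}=C_s,\qquad A\cap C_{s0}\cap C_{s1}\subset S_n .
\end{equation}
All the sets $C_s\cap T_m$ are simple.

Two players, Painter and Chooser, play the following game. At the start
$s_0=\emptyset$, and $c_0$ is the colouring of $T_0$ with $c_0(p)=0$ and
$c_0(q)=1$. Round $n\ge1$ begins with a word $s_{n-1}$ and a colouring
$c_{n-1}$ of $C_{s_{n-1}}\cap T_{n-1}$, and consists of two moves.
\begin{itemize}
\item Painter extends $c_{n-1}$ to a colouring $d_n$ of
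$C_{s_{n-1}}\cap T_n$. If there is no such extension, the play stops and he
loses.
\item Chooser picks $s_n\in\{s_{n-1}0,\,s_{n-1}1\}$. Let $c_n$ be the
restriction of $d_n$ to $C_{s_n}\cap T_n$. If $c_n$ does not take both
values, the play stops and she loses.
\end{itemize}
If the play never stops, the cells $C_{s_n}$ are nonempty, closed and
decreasing. In this case Chooser wins if and only if $\diam C_{s_n}\to0$ and
the unique point of $\bigcap_n C_{s_n}$ belongs to $E$.

There are finitely many possible moves at each turn. The infinite plays with
$\diam C_{s_n}\to0$ form a $G_\delta$ set, on which the limit point depends
continuously on the play. So the winning condition is Borel (plays that stop
may be continued by dummy moves), and one of the players has a winning
strategy. The following two lemmas therefore prove the theorem.

\begin{lemma}
Painter has no winning strategy.
\end{lemma}

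\begin{proof}
Suppose that he has one. We shall construct a nonconstant colouring of $A$.

When he follows the strategy, the position after round $n$ is determined by
the word $s_n$. The words that occur form a tree $\Sigma$. For $s\in\Sigma$
let $c_s$ be the corresponding colouring of $C_s\cap T_{|s|}$. Painter can
always move. Hence each $s\in\Sigma$ either has both successors in $\Sigma$,
or is a \emph{leaf}, at which Chooser has just lost. For a leaf $s$ let
$v(s)$ be the constant value of $c_s$, with $v(s)=0$ if $c_s$ has empty
domain. Colours never change during a play, so
\begin{equation}\label{keep}
v(t)=c_s(z)\quad\text{if the leaf $t$ extends $s$ and } z\in C_t\cap T_{|s|}.
\end{equation}

For $z\in A$ consider the subtree $\Sigma_z=\{s\in\Sigma:z\in C_s\}$. Suppose
it has an infinite branch $(s_n)$. Whenever $z\in U_n$, the word $s_n$ must
end in $0$, so $C_{s_n}\subset\cl U_n$. Thus the cells shrink to $z\in E$ and
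Chooser wins, which is impossible. By K\"onig's lemma $\Sigma_z$ is finite.
By the first part of \eqref{split} it contains a leaf of $\Sigma$.

All leaves in $\Sigma_z$ have the same value of $v$. Indeed, let $t\ne t'$ be
two of them, and let $s$ be their longest common initial segment, of length
$n-1$. Then $z\in A\cap C_{s0}\cap C_{s1}\subset T_n$. Since $c_{s0}$ and
$c_{s1}$ are restrictions of the same move of Painter, they agree at $z$. So
$v(t)=v(t')$ by \eqref{keep}. Denote this common value by $c(z)$. Taking
$s=\emptyset$ in \eqref{keep} gives $c(p)=0$ and $c(q)=1$.

It remains to show that $c$ is continuous at each $z\in A$. Only finitely
many words $t\in\Sigma\setminus\Sigma_z$ have their immediate predecessor in
$\Sigma_z$. Their cells are closed and do not contain $z$, so some
neighbourhood $V$ of $z$ misses all of them. If $z'\in A\cap V$, then
$\Sigma_{z'}\subset\Sigma_z$, and hence $c(z')=c(z)$. Thus $c$ is a
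nonconstant colouring of the connected set $A$, a contradiction.
\end{proof}

\begin{lemma}
If Chooser has a winning strategy, then $p$ and $q$ belong to a continuum
contained in $W$.
\end{lemma}

\begin{proof}
Fix the strategy. The positions consistent with it form a finitely branching
tree. Let $K_n$ be the union of the cells $C_{s_n}$ that occur in this tree
after round $n$, with $K_0=\R^2$. The sets $K_n$ are closed and decreasing,
and possibly empty. Put
\[
K=\bigcap_{n\ge0}K_n,\qquad M=K\cup\bigcup_{n\ge1}(K_{n-1}\cap T_n).
\]
Clearly $p,q\in M$. If $z\in K$, then K\"onig's lemma gives an infinite play,
consistent with the strategy, all of whose cells contain $z$. Chooser wins
this play, so $z\in E$. Hence $M\subset W$.

Since $K_{n-1}\subset K_N$ for $n>N$, we have
\[
M=\bigcap_{N\ge1}\Bigl(K_N\cup\bigcup_{n=1}^N(K_{n-1}\cap T_n)\Bigr),
\]
so $M$ is closed. Some $K_N$ is bounded, for otherwise K\"onig's lemma would
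give an infinite play, consistent with the strategy, with all cells
unbounded. Therefore $M$ is compact.

Suppose that $p$ and $q$ lie in different components of $M$. By (T2) there is
a colouring $c$ of $M$ with $c(p)=0$ and $c(q)=1$. Let Chooser follow her
strategy, and let Painter always play the restriction of $c$ to
$C_{s_{n-1}}\cap T_n$. This set is contained in $M$, so his move is always
legal. Since Chooser wins, the play is infinite and its cells shrink to a
point $z\in K\subset M$. But each of these cells contains points of $M$ of
both colours, contrary to the continuity of $c$ at $z$. So the component of
$p$ in $M$ is the required continuum.
\end{proof}

\section{Proof of Theorem~\ref{image}}\label{chains}

Let $\kappa$ be a colouring of $\Phi(L)$ and let
$c=\kappa\circ\Phi:L\to\{0,1\}$. Fix $p,q\in L$. We must prove that
$c(p)=c(q)$.

Write $\eta(z)$ for the second coordinate of $z$, and let
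$L_y=\{z\in L:\eta(z)=y\}$. We do not know that $c$ is continuous, but for
points of $L$ we have
\begin{equation}\label{weak}
z_k\to z\ \text{ and }\ f(\eta(z_k))\to f(\eta(z))
\quad\Longrightarrow\quad c(z_k)=c(z)\text{ for large }k.
\end{equation}
In particular, the restriction of $c$ to each $L_y$ is continuous.

Call a function $\sigma:L\to\{0,1\}$ \emph{$y$-admissible} if it agrees with
$c$ on $L_y\cup\{p,q\}$ and is continuous at every point of $L_y$. Such
functions exist: $c$ splits $L_y\cup\{p,q\}$ into two disjoint compact sets,
and we can take the characteristic function of a small neighbourhood of the
one where $c=1$. By compactness, for each $y$-admissible $\sigma$ there is
$\rho>0$ such that
\begin{equation}\label{uniform}
\sigma(z)=\sigma(z')\quad\text{whenever } z,z'\in L,\ |z-z'|<\rho,\
|\eta(z)-y|<\rho .
\end{equation}

As $L$ is connected, for every $m\ge1$ we can fix points
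$p=z^m_0,z^m_1,\dots,z^m_{k_m}=q$ of $L$ with $|z^m_i-z^m_{i-1}|<1/m$. We add
up the jumps of $\sigma$ along this chain that occur above height $y$:
\[
N_m(\sigma,y)=\sum_{i=1}^{k_m}\chi_y(z_i^m)
\bigl(\sigma(z^m_i)-\sigma(z^m_{i-1})\bigr),
\]
where $\chi_y$ is the characteristic function of $\{\eta>y\}$.

\begin{lemma}
If $\sigma$ and $\sigma'$ are $y$-admissible, then
$N_m(\sigma,y)=N_m(\sigma',y)$ for all large $m$.
\end{lemma}

\begin{proof}
The function $\tau=\sigma-\sigma'$ vanishes at $p$, at $q$, and on a
neighbourhood of $L_y$ in $L$. By compactness it vanishes on
$L\cap\{|\eta-y|<\rho\}$ for some $\rho>0$. Let $1/m<\rho$. If
$\chi_y(z^m_i)\ne\chi_y(z^m_{i-1})$, then $|\eta(z^m_{i-1})-y|<\rho$, so
$\tau(z^m_{i-1})=0$. Hence
\[
N_m(\sigma,y)-N_m(\sigma',y)
=\sum_{i=1}^{k_m}\bigl((\chi_y\tau)(z^m_i)-(\chi_y\tau)(z^m_{i-1})\bigr)
=(\chi_y\tau)(q)-(\chi_y\tau)(p)=0 .\qedhere
\]
\end{proof}

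Identify two sequences of integers if they are eventually equal. By the
lemma, the class $N(y)$ of the sequence $(N_m(\sigma,y))_{m\ge1}$ does not
depend on the choice of the $y$-admissible function $\sigma$.

\begin{lemma}
The map $(y,f(y))\mapsto N(y)$ is locally constant on the graph of $f$.
\end{lemma}

\begin{proof}
Fix $y$, a $y$-admissible $\sigma$, and $\rho$ as in \eqref{uniform}. We
first show that $\sigma$ is $y'$-admissible whenever $(y',f(y'))$ is close
enough to $(y,f(y))$. If $|y'-y|<\rho$, then $\sigma$ is continuous at the
points of $L_{y'}$ by \eqref{uniform}. So if our claim fails, there are
$y_k\to y$ with $f(y_k)\to f(y)$, and points $z_k\in L_{y_k}$ with
$\sigma(z_k)\ne c(z_k)$. We may assume that $z_k\to z\in L_y$. Then
\eqref{weak} gives $\sigma(z_k)=\sigma(z)=c(z)=c(z_k)$ for large $k$, a
contradiction.

Now let $|y'-y|<\rho$ and $1/m<\rho$. If
$\chi_y(z^m_i)\ne\chi_{y'}(z^m_i)$, then $|\eta(z^m_i)-y|<\rho$, so
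$\sigma(z^m_i)=\sigma(z^m_{i-1})$ by \eqref{uniform}. Thus
$N_m(\sigma,y')=N_m(\sigma,y)$, and the lemma follows.
\end{proof}

Since $f$ is connected, $N$ is constant. If $y>\max_L\eta$, then
$N_m(\sigma,y)=0$ for all $m$. If $y<\min_L\eta$, then
$N_m(\sigma,y)=c(q)-c(p)$ for all $m$. Hence $c(p)=c(q)$. This proves
Theorem~\ref{image}, and with it Theorem~\ref{main}.

\section{Proof of Theorem~\ref{shark}}

For functions with $G_\delta$ graphs the next lemma is due to Szuca
\cite{Sz1,Sz2}.

\begin{lemma}\label{loop}
Let $f:I\to I$ be a connected Borel function. Let $I_0,I_1,\dots,I_n=I_0$ be
compact subintervals of $I$ with $f(I_i)\supset I_{i+1}$ for $i<n$. Then
there is $x$ such that $f^n(x)=x$ and $f^i(x)\in I_i$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
Put $J_n=I_0$. For $i=n-1,\dots,0$ choose a compact interval $J_i\subset I_i$
whose two endpoints are mapped by $f$ onto the two endpoints of $J_{i+1}$.
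Let $r_i$ be the nearest point retraction of $\R$ onto $J_i$. By
Theorem~\ref{main}, the function
\[
h=(r_n\circ f)\circ\dots\circ(r_1\circ f):J_0\to I_0
\]
is connected. It maps the endpoints of $J_0\subset I_0$ onto those of $I_0$,
so it has a fixed point $x$.

Let $x_0=x$ and $x_i=r_i(f(x_{i-1}))$, so that $x_n=x$. It suffices to show
that $x_i=f(x_{i-1})$ for $1\le i\le n$. This is clear if
$x_i\in\interior J_i$ for all these $i$. If some such $x_i$ is an endpoint of
$J_i$, then $x=x_n$ is an endpoint of $I_0$. As $x\in J_0\subset I_0$, it is
also an endpoint of $J_0$, and the claim follows from the choice of the
intervals $J_i$.
\end{proof}

We now use the usual piecewise linear model of a periodic orbit. Let $P$ be
an orbit of $f$ of least period $m$, and let $n\ne m$ come after $m$. In
particular $m\ge2$. The closed intervals between consecutive points of $P$
are called \emph{basic}. Let $\ell$ be the continuous self-map of
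$[\min P,\max P]$ that agrees with $f$ on $P$ and is affine on each basic
interval.

By Sharkovskii's theorem for continuous maps \cite{Sh}, $\ell$ has a point
$z$ of least period $n$. Its orbit misses $P$, so for each $i\ge0$ there is a
unique basic interval $I_i$ with $\ell^i(z)\in\interior I_i$. The interval
$\ell(I_i)$ has its endpoints in $P$, so it contains $I_{i+1}$. By the
intermediate value property, $f(I_i)\supset\ell(I_i)\supset I_{i+1}$. Let $x$
be the point given by Lemma~\ref{loop}. We show that its least period is $n$.

The set $H=\{t:\ell^i(t)\in I_i\text{ for }0\le i\le n\}$ is an interval on
which $\ell,\dots,\ell^n$ are affine, and $\ell^n(H)=I_0$. We claim that $z$
is the only fixed point of $\ell^n$ in $H$. Otherwise $\ell^n$ is the
identity on $H$, so $H=I_0$. The endpoints of $I_0$ belong to $P$, so
$m\mid n$. Then $\ell^m$ is affine on $I_0$ and fixes both endpoints. Hence
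$\ell^m(z)=z$ and $n\mid m$, contrary to $n\ne m$.

If $x\in P$, then $x$ is a fixed point of $\ell^n$ in $H$ different from $z$,
which we have excluded. So the periodic orbit of $x$ misses $P$, and
$f^i(x)\in\interior I_i$ for all $i\ge0$. Let $d\mid n$ be the least period
of $x$. Then $I_{i+d}=I_i$ for all $i$, so $\ell^d(z)$ is a fixed point of
$\ell^n$ in $H$. Thus $\ell^d(z)=z$, and $d=n$.

\section{Proof of Theorem~\ref{sharp}}

The assumption that $E$ is Borel was used only for the determinacy of the
game in Section~\ref{game}. If $E$ is coanalytic, then so is Chooser's
winning condition. Taking the graph of $g$ for $E$ in Section~\ref{skeleton}
therefore proves (iii).

For the two examples we need a well-known criterion. Call a plane continuum
\emph{wide} if it is not contained in a vertical line.

\begin{lemma}\label{wide}
If the graph of $h:[0,1]\to[0,1]$ meets every wide continuum in $[0,1]^2$,
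then $h$ is connected.
\end{lemma}

\begin{proof}
Otherwise (T1) and (T3) give a continuum $K\subset[0,1]^2$ that misses the
graph and separates the square. Then $K$ is not wide, so it lies in
$\{x\}\times[0,1]$ for some $x$, and it omits $(x,h(x))$. Such a set does not
separate the square.
\end{proof}

We write $\le_T$ for Turing reducibility and $\equiv_T$ for Turing
equivalence. A set is \emph{cofinal} if every real is Turing reducible to one
of its elements. A subset of $[0,1]$ is \emph{invariant} if it is a union of
$\equiv_T$-classes of $[0,1]$.

\begin{proposition}\label{universal}
There is a Borel function $u:[0,1]\to[0,1]$, vanishing outside a meagre null
set, with the following properties.
\begin{itemize}
\item[(a)] $u(x)\le_T x$ for every $x$.
\item[(b)] For every wide continuum $K\subset[0,1]^2$ and every cofinal
invariant set $D\subset[0,1]$, there is $x\in D\cap(0,1)$ with
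$(x,u(x))\in K$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the classical device of letting the digits of $x$ name the continuum
to be hit. Split each $r\in\{0,1\}^\N$ into infinitely many sequences in a
fixed computable way, and read them as binary expansions. In this way $r$
codes numbers $a_v(r),b_v(r)\in[0,1]$, indexed by the finite $0$--$1$ words
$v$, and every family of such numbers has a code.

Call $x\in[0,1]$ \emph{marked} if it is irrational and its binary expansion
has the form
\begin{equation}\label{marked}
\xi=w\,11\,0r_0\,0z_0\,0r_1\,0z_1\dots
\end{equation}
for a finite word $w$ and some $r,z\in\{0,1\}^\N$. The displayed $11$ is the
last pair of consecutive ones. So $w,r,z$ are determined by $x$ and are Borel
functions of $x$, and $x\equiv_T(r,z)$. The marked numbers form a Borel set.
It is covered by countably many closed null sets, so it is null and meagre.

For marked $x$ put
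\[
Y(x)=\bigl\{y:\ \sup_n a_{\xi|n}(r)\le y\le\inf_n b_{\xi|n}(r)\bigr\}.
\]
If $Y(x)$ contains a rational number, let $u(x)$ be the first one in a fixed
enumeration of the rationals. If $Y(x)$ consists of one irrational number,
let $u(x)$ be that number. If $Y(x)$ is empty or $x$ is not marked, let
$u(x)=0$. Then $u$ is Borel. If $u(x)$ is irrational, then it is both the
supremum and the infimum of sequences computable from $x$, so it is
computable from $x$. This proves (a).

For (b), note first that if the projection of a continuum $K$ to the first
axis contains $[\alpha,\beta]$, then some subcontinuum projects exactly onto
$[\alpha,\beta]$. Otherwise (T2) gives a colouring of
$K\cap([\alpha,\beta]\times\R)$ that is $0$ over $\alpha$ and $1$ over
$\beta$, and this extends to a nonconstant colouring of $K$.

Let $I_v$ be the closed dyadic interval given by the word $v$. Given a wide
$K$, choose $w$ such that $I_w$ lies in its projection. For the words $v$
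extending $w$, choose recursively continua $K_v\subset K$ with projection
$I_v$ such that $K_{v0},K_{v1}\subset K_v$. Let $[a_v,b_v]$ be the projection
of $K_v$ to the second axis, and put $[a_v,b_v]=[0,1]$ for all other words.
Let $r$ code these numbers.

Choose a noncomputable $z\ge_T r$ that is Turing equivalent to an element of
$D$, and define $x$ by \eqref{marked}. Then $x\equiv_T z$, so $x$ is marked
and belongs to $D\cap(0,1)$. The intervals $[a_{\xi|n},b_{\xi|n}]$ are
nested, so $u(x)$ lies in all of them. Hence for all large $n$ there is
$x_n\in I_{\xi|n}$ with $(x_n,u(x))\in K$. Since $x_n\to x$, we get
$(x,u(x))\in K$.
\end{proof}

\begin{proof}[Proof of (i)]
There is an invariant set $D$ such that both $D$ and $[0,1]\setminus D$ are
cofinal. To see this, list the Turing degrees in order type $2^{\aleph_0}$.
At each step choose two unused degrees above the current one, and assign one
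to $D$ and the other to its complement. This is possible because there are
$2^{\aleph_0}$ degrees above any given one.

Define $f(0)=g(1)=0$ and $f(1)=g(0)=1$, and for $0<x<1$ put
\begin{equation}\label{example}
f(x)=\begin{cases}u(x)&\text{if }x\in D,\\0&\text{if }x\notin D,\end{cases}
\qquad
g(x)=\begin{cases}0&\text{if }x\in D,\\u(x)&\text{if }x\notin D.\end{cases}
\end{equation}
Both functions are connected, by Proposition~\ref{universal}(b) and
Lemma~\ref{wide}.

Suppose that $g(y)=x$ and $f(x)=y$. If one of $x,y$ belongs to $\{0,1\}$,
then both do, which is impossible because $f\circ g$ interchanges $0$ and
$1$. So $x,y\in(0,1)$. Then \eqref{example} forces $x\in D$, $y\notin D$,
$y=u(x)$ and $x=u(y)$. By Proposition~\ref{universal}(a) we have
$x\equiv_T y$, contrary to the invariance of $D$.
\end{proof}

For (ii) we use Vidny\'anszky's form \cite[Theorem 1.3]{Vi} of a method of
Erd\H os, Kunen and Mauldin and of A.~Miller. It reads as follows.

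\emph{Assume $V=L$. Let $B$ be an uncountable Borel subset of a Polish space.
Let $F\subset(\R^2)^{\le\omega}\times B\times\R^2$ be a coanalytic set all of
whose sections $F_{(a,K)}\subset\R^2$ are cofinal. Then there are a
coanalytic set $X=\{z_\alpha:\alpha<\omega_1\}$ and an enumeration
$B=\{K_\alpha:\alpha<\omega_1\}$ such that, for every $\alpha$, we have
$z_\alpha\in F_{(a_\alpha,K_\alpha)}$ for some enumeration
$a_\alpha\in(\R^2)^{\le\omega}$ of $\{z_\beta:\beta<\alpha\}$.}

\begin{proof}[Proof of (ii)]
Let $Z=([0,1]\times[2,3])\cup([2,3]\times[0,1])$. Let $B$ be the set of
continua in $Z$ with more than one point; it is a Borel set in the space of
compact subsets of $Z$. Given $a\in(\R^2)^{\le\omega}$, call a point
$(x,y)\in Z$ \emph{free} if $x$ is not the first coordinate of any term of
$a$, and $(y,x)$ is not a term of $a$. If $K\in B$ lies on the vertical line
through some term of $a$, let $F_{(a,K)}$ be the set of all free points.
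Otherwise let it be the set of free points of $K$.

The set $F$ is Borel. Each section $F_{(a,K)}$ has a projection to one of the
axes that contains all but countably many points of some interval, so it is
cofinal. Let $X$ be the coanalytic set given by the theorem just quoted. By
the definition of $F$, the set $X$ has exactly one point on each vertical
line that meets $Z$. It meets every wide continuum in $Z$, and it never
contains both $(x,y)$ and $(y,x)$.

Thus $X$ is the graph of a function $\varphi$ on $[0,1]\cup[2,3]$ such that
$\varphi\circ\varphi$ has no fixed point. For $x\in[0,1]$ put
$g(x)=\varphi(x)-2$ and $f(x)=\varphi(x+2)$. These functions have coanalytic
graphs, they are connected by Lemma~\ref{wide}, and
$f\circ g=\varphi\circ\varphi$ on $[0,1]$.
\end{proof}

\begin{rem}\label{reverse}
If $D$ is Borel, then so are the functions in \eqref{example}. Hence the
fixed point statement of Corollary~\ref{fixed} for two Borel functions
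implies that an invariant Borel set and its complement cannot both be
cofinal. This is Borel Turing determinacy, which by a theorem of Friedman
\cite{Fr} is not provable in Zermelo set theory.
\end{rem}

\end{document}
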